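# A short proof of the Junge–Sukochev–Zanin embedding theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $1\le p<2$ and let $\mathcal R$ be the hyperfinite II$_1$ factor. Junge, Sukochev and Zanin proved that a separable Banach ideal of operators, other than the Schatten $p$-class, embeds into $L_p(\mathcal R)$ whenever its commutative core embeds into $L_p(0,1)$. We give a short, self-contained proof. The embedding is an explicit series of elements of finite-dimensional subalgebras of $\mathcal R$, and its norm is estimated by an elementary inequality between two products.

## 1. Introduction

Let $H=\ell_2$. A *Banach ideal* is a nonzero two-sided ideal $\mathcal I\subset B(H)$ with a complete norm satisfying $\|BAC\|_{\mathcal I}\le\|B\|\,\|A\|_{\mathcal I}\,\|C\|$. Its *commutative core* is the sequence space
$$E=\{a\in\ell_\infty:\operatorname{diag}(a)\in\mathcal I\},\qquad \|a\|_E=\|\operatorname{diag}(a)\|_{\mathcal I}.$$
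We write $\mathcal L_p(H)$ for the Schatten class and $\tau$ for the tracial state of $\mathcal R$.

**Theorem.** *Let $1\le p<2$, and let $\mathcal I\ne\mathcal L_p(H)$ be a separable Banach ideal with commutative core $E$. Suppose that a linear map $V:E\to L_p(0,1)$ satisfies*
$$\|a\|_E\le\|Va\|_p\le D\|a\|_E\qquad(a\in E).$$
*Then there is a linear map $T:\mathcal I\to L_p(\mathcal R)$ such that*
$$\tfrac1{32}\|A\|_{\mathcal I}\le\|TA\|_p\le 4D\|A\|_{\mathcal I}\qquad(A\in\mathcal I).$$

### Previous work

Apart from the explicit constants, this is the main theorem of Junge, Sukochev and Zanin [11, Theorem 3]. The case $\mathcal I=\mathcal L_q(H)$, $p<q<2$, is due to Junge [10]. The ideal $\mathcal L_p(H)$ must be excluded [6]. The proof in [11] has four parts:

1. A noncommutative Kruglov operator, or Poisson integral, is constructed on semifinite von Neumann algebras.
2. Orlicz ideals are embedded using this operator, the Johnson–Schechtman inequality and an integral representation of Orlicz functions.
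3. The norm of $E$ is represented as an average of Orlicz norms, extending work of Kwapień–Schütt and Raynaud–Schütt.
4. The Orlicz embeddings are chosen measurably and integrated.

I know of no other proof. The later papers [8, 9] use the Kruglov operator of [11], and [3] generalizes the Poisson construction. The paper [7] treats embeddings over arbitrary finite von Neumann algebras. Gao and Huang [5] show that an embedding of $\mathcal I$ over such an algebra does not force $E$ to embed into $L_p(0,1)$.

### What is new

The contribution is the proof, which uses none of these four parts and no result of [11]. It also gives the distortion bound $128D$, independent of $p$.

We round the functions $|Ve_n|$ to powers of $2$ and record the limiting probability $\beta_j$ of each value $2^j$. The natural action of matrices on exterior powers then provides linear maps $Q_j$, depending on the $\beta_j$, and the embedding is
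$$T=\sum_{j\in\mathbb Z}2^jQ_j .$$
The only structural facts about $\mathcal R$ that we need are the following two. A projection has subprojections of every smaller trace, and projections of equal trace are equivalent.

The ingredients have classical sources. The algebra $\mathcal G$ below is the gauge-invariant CAR algebra, taken without completion [2]. Its traces $\tau_b$ correspond to the characters $\det(1-b+bU)$ of $U(\infty)$ [13]. The limits $\beta_j$ are a discrete form of the passage to exchangeable variables of Dacunha-Castelle [4] and Aldous [1]. Lemma 3 is a Kadec–Pełczyński argument [12]. The idea of using a linear map for which the distribution of $TA$ depends only on the eigenvalues of $A=A^*$ comes from [10, 11].

### Conventions

The norm of $E$ is monotone in the moduli of the coordinates and invariant under permutations. We have $\|A^*\|_{\mathcal I}=\|A\|_{\mathcal I}$. If $A$ is a Hermitian matrix with eigenvalue list $a$, then $\|A\|_{\mathcal I}=\|a\|_E$.

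Let $M_\infty=\bigcup_nM_n$, where $A\in M_n$ is identified with $A\oplus0\in M_{n+1}$. It is standard that $M_\infty$ is dense in every separable Banach ideal, and we recall why. If $\sum x_ke_k$ diverged for some $x\in E$, there would be disjoint finite sets $B_i$ with $\|x1_{B_i}\|_E\ge\varepsilon>0$. The restrictions of $x$ to unions of these sets would form an uncountable $\varepsilon$-separated family. Hence $(e_k)$ is a basis of $E$. In particular $\mathcal I\ne B(H)$, so each $A\in\mathcal I$ is compact, and its Schmidt expansion converges in $\mathcal I$. Finally, each rank-one operator is a limit of rank-one elements of $M_\infty$.

## 2. The maps $Q_j$

The first lemma is well known.

**Lemma 1.** *Let $\mathcal A$ be the union of an increasing sequence of finite-dimensional $C^*$-algebras $\mathcal A_n$ with a common unit, and let $\varphi$ be a tracial state on $\mathcal A$. There is a unital $*$-homomorphism $\pi:\mathcal A\to\mathcal R$ with $\tau\circ\pi=\varphi$.*

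*Proof.* Let $w^i_{kl}$ be matrix units for the simple summands of $\mathcal A_n$. Split $1\in\mathcal R$ into orthogonal projections of traces $\varphi(w^i_{kk})$. For fixed $i$ these traces are equal, so the projections extend to a system of matrix units. This gives a trace-preserving unital $*$-homomorphism $\pi_n:\mathcal A_n\to\mathcal R$.

Any other such map $\rho$ is conjugate to $\pi_n$ by the unitary $\sum_{i,k}\pi_n(w^i_{k1})\,v_i\,\rho(w^i_{1k})$, where $v_i\in\mathcal R$ is a partial isometry from $\rho(w^i_{11})$ to $\pi_n(w^i_{11})$. We can therefore inductively conjugate $\pi_{n+1}$ so that it extends $\pi_n$. ∎

**Lemma 2.** *Let $\beta_j:(0,1)\to[0,1]$, $j\in\mathbb Z$, be measurable. There are linear maps $Q_j:M_\infty\to\mathcal R$ with the following property. If $A\in M_m$ is Hermitian with eigenvalues $a_1,\dots,a_m$, then each $Q_jA$ is self-adjoint, and*
$$\tau\Big(\exp\Big(i\sum_{j\in F}t_jQ_jA\Big)\Big)=\int_0^1\prod_{k=1}^m\prod_{j\in F}\Big(1-\beta_j(\omega)\sin^2\frac{t_ja_k}2\Big)\,d\omega\tag{1}$$
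*for every finite $F\subset\mathbb Z$ and all real $t_j$.*

*Proof.* Let $\mathcal G_m=\bigoplus_{r=0}^mB(\Lambda^r\mathbb C^m)$. Define a linear map $N:M_m\to\mathcal G_m$ and tracial states $\tau_b$ on $\mathcal G_m$, $0\le b\le1$, by
$$N(A)(v_1\wedge\dots\wedge v_r)=\sum_{l=1}^rv_1\wedge\dots\wedge Av_l\wedge\dots\wedge v_r,$$
$$\tau_b\big((x_r)_r\big)=\sum_{r=0}^mb^r(1-b)^{m-r}\operatorname{Tr}x_r .$$
Here $N(A)=0$ on $\Lambda^0\mathbb C^m=\mathbb C$, and $0^0=1$.

Suppose that $A$ is Hermitian, with orthonormal eigenbasis $(v_k)$. The vectors $\bigwedge_{k\in S}v_k$, $S\subset\{1,\dots,m\}$, form an orthonormal eigenbasis of $N(A)$ with eigenvalues $\sum_{k\in S}a_k$. Thus $N(A)$ is Hermitian, and
$$\tau_b(e^{itN(A)})=\sum_Sb^{|S|}(1-b)^{m-|S|}\prod_{k\in S}e^{ita_k}=\prod_{k=1}^m(1-b+be^{ita_k}).$$
Consequently $Q(A)=N(A)\otimes1-1\otimes N(A)$ satisfies
$$(\tau_b\otimes\tau_b)(e^{itQ(A)})=\prod_{k=1}^m|1-b+be^{ita_k}|^2=\prod_{k=1}^m\Big(1-4b(1-b)\sin^2\frac{ta_k}2\Big).\tag{2}$$

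These definitions are consistent as $m$ grows. The decomposition
$$\Lambda^r\mathbb C^{m+1}=\Lambda^r\mathbb C^m\oplus(\Lambda^{r-1}\mathbb C^m\wedge e_{m+1})$$
gives a unital inclusion $\mathcal G_m\subset\mathcal G_{m+1}$, namely $(x_r)_r\mapsto(x_r\oplus x_{r-1})_r$, with $x_{-1}$ and $x_{m+1}$ omitted. It sends $N(A)$ to $N(A\oplus0)$, because $A\oplus0$ kills $e_{m+1}$. It preserves $\tau_b$, because
$$b^r(1-b)^{m+1-r}+b^{r+1}(1-b)^{m-r}=b^r(1-b)^{m-r}.$$
So $\tau_b$ is defined on $\mathcal G=\bigcup_m\mathcal G_m$, and $Q$ is a linear map $M_\infty\to\mathcal G\otimes\mathcal G$.

Put $b_j=\frac12(1-\sqrt{1-\beta_j})$, so that $4b_j(1-b_j)=\beta_j$. Consider the algebraic tensor product and the tracial state
$$\mathcal A=\bigotimes_{j\in\mathbb Z}(\mathcal G\otimes\mathcal G)=\bigcup_n\bigotimes_{|j|\le n}(\mathcal G_n\otimes\mathcal G_n),\qquad\varphi=\int_0^1\bigotimes_{j\in\mathbb Z}\big(\tau_{b_j(\omega)}\otimes\tau_{b_j(\omega)}\big)\,d\omega .$$
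The integral makes sense since, on each element of $\mathcal A$, the integrand is a polynomial in finitely many $b_j(\omega)$.

Take $\pi$ from Lemma 1. Let $Q_jA$ be the image under $\pi$ of the tensor with $Q(A)$ in position $j$ and $1$ elsewhere. The left side of (1) equals $\varphi\big(\bigotimes_{j\in F}e^{it_jQ(A)}\big)$, so (1) follows from (2). ∎

## 3. Dyadic rounding

Assume the hypotheses of the theorem, and put $f_n=Ve_n$. Let $g_n$ be $|f_n|$ rounded down to the set $\{0\}\cup\{2^j:j\in\mathbb Z\}$. Then $g_n\le|f_n|\le2g_n$, and $K=\sup_n\|g_n\|_p$ is finite.

On a separate probability space, let $\xi_1,\xi_2,\dots$ be independent variables taking the values $-1,0,1$ with probabilities $\frac14,\frac12,\frac14$. They are chosen so that
$$\mathbb Ee^{it\xi_k}=1-\sin^2(t/2).$$
For $a\in\mathbb R^m$ and $\mathbf n=(n_1<\dots<n_m)$, define on the product space
$$X_{\mathbf n}(a)=\sum_{k=1}^ma_k\xi_kg_{n_k}.$$
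We claim that
$$\tfrac18\|a\|_E\le\|X_{\mathbf n}(a)\|_p\le2D\|a\|_E.\tag{3}$$

To see this, put $Y=\sum_ka_k\xi_kf_{n_k}$. Jensen's inequality and the hypothesis on $V$ give
$$\tfrac12\|a\|_E\le\mathbb E\big\|(a_k|\xi_k|)_k\big\|_E\le\|Y\|_p\le D\|a\|_E .$$
Next recall the contraction principle: $\|\sum\theta_kz_k\xi_k\|_p\le2\|\sum z_k\xi_k\|_p$ for complex scalars $z_k,\theta_k$ with $|\theta_k|\le1$. For real $\theta_k$ it holds with constant $1$, by convexity and the symmetry of the $\xi_k$. The complex case follows by splitting $\theta_k$ into real and imaginary parts. Applying it at each point of $(0,1)$ gives $\frac14\|Y\|_p\le\|X_{\mathbf n}(a)\|_p\le2\|Y\|_p$, which proves (3).

The hypothesis $\mathcal I\ne\mathcal L_p(H)$ is used only in the next lemma.

**Lemma 3.** *As $s\to\infty$, we have $\sup_n\int_{\{g_n>s\}}g_n^p\to0$.*

*Proof.* For real $z_k$, Jensen's inequality gives
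$$\tfrac12\max_k|z_k|^p\le\mathbb E\Big|\sum_kz_k\xi_k\Big|^p\le\Big(\sum_kz_k^2\Big)^{p/2}\le\sum_k|z_k|^p.\tag{4}$$
By (3) and (4), $\|a\|_E\le8K\|a\|_{\ell_p}$ for all $a\in\mathbb R^m$.

Suppose the lemma fails. Each $g_n^p$ is integrable, and $\{g_n>s\}$ has measure at most $(K/s)^p$. Hence there is $\delta>0$ such that $\int_Bg_n^p\ge2\delta$ for pairs $(n,B)$ with $n$ arbitrarily large and $B$ of arbitrarily small measure. Given $0\le h\in L_1$ and $c>0$, we can therefore find arbitrarily large $n$ with
$$\int\max(h,cg_n^p)\ge\int_{B^c}h+c\int_Bg_n^p\ge\int h+c\delta .$$
The resulting inequality is trivial for $c=0$.

Given $a\in\mathbb R^m$, apply this successively with $c=|a_1|^p,\dots,|a_m|^p$, starting from $h=0$. We obtain $n_1<\dots<n_m$ with
$$\int\max_k|a_kg_{n_k}|^p\ge\delta\|a\|_{\ell_p}^p.$$
By (3) and (4), $(2D\|a\|_E)^p\ge\frac\delta2\|a\|_{\ell_p}^p$.

Taking $a$ to be a list of singular values, we see that the norms of $\mathcal I$ and $\mathcal L_p(H)$ are equivalent on $M_\infty$. Since $M_\infty$ is dense in both, $\mathcal I=\mathcal L_p(H)$, a contradiction. ∎

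For finite $F\subset\mathbb Z$, put
$$g_n^F=\sum_{j\in F}2^j1_{\{g_n=2^j\}},\qquad X^F_{\mathbf n}(a)=\sum_{k=1}^ma_k\xi_kg^F_{n_k}.$$
Write $[J]=\{-J,\dots,J\}$. By Lemma 3,
$$\varepsilon_J:=\sup_n\|g_n-g_n^{[J]}\|_p\le2^{-J}+\sup_n\|g_n1_{\{g_n>2^J\}}\|_p\longrightarrow0\qquad(J\to\infty).\tag{5}$$

## 4. Proof of the theorem

**Step 1: the partial sums.** Passing to a subsequence of $(g_n)$ preserves (3) and (5). By weak$^*$ compactness and a diagonal argument, we may assume that
$$1_{\{g_n=2^j\}}\longrightarrow\beta_j\quad\text{weak}^*\text{ in }L_\infty(0,1),\qquad\text{for every }j\in\mathbb Z .$$
After a change on a null set, $\beta_j\ge0$ and $\sum_j\beta_j\le1$ everywhere. Take the maps $Q_j$ of Lemma 2, and for finite $F\subset\mathbb Z$ put
$$T_F=\sum_{j\in F}2^jQ_j .$$

Fix a Hermitian $A\in M_m$ with eigenvalue list $a$. Write $\operatorname{Lim}$ for the iterated limit $\lim_{n_1\to\infty}\cdots\lim_{n_m\to\infty}$.

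**Step 2: the comparison.** We show that $\ell(F)=\operatorname{Lim}\|X^F_{\mathbf n}(a)\|_p$ exists and that
$$\tfrac12\,\ell(F)\le\|T_FA\|_p\le\ell(F).\tag{6}$$

Since $0<p<2$, a change of variable gives $|x|^p=c_p\int_0^\infty(1-\cos tx)\,t^{-1-p}\,dt$ for real $x$, with $0<c_p<\infty$. Let $Z$ be a real random variable, or a self-adjoint element of $\mathcal R$, whose characteristic function $\phi$ is real. By Fubini's theorem,
$$\|Z\|_p^p=c_p\int_0^\infty(1-\phi(t))\,\frac{dt}{t^{1+p}}.\tag{7}$$

For $j\in F$ and $1\le k\le m$, put $u_{jk}=u_{jk}(t,\omega)=\beta_j(\omega)\sin^2(2^{j-1}ta_k)$. By (1) and (7),
$$\|T_FA\|_p^p=c_p\int_0^\infty\!\!\int_0^1\Big[1-\prod_k\prod_j(1-u_{jk})\Big]\,d\omega\,\frac{dt}{t^{1+p}}.\tag{8}$$

The characteristic function of $X^F_{\mathbf n}(a)$ is
$$\phi_{\mathbf n}(t)=\int_0^1\prod_k\Big(1-\sum_{j\in F}1_{\{g_{n_k}=2^j\}}(\omega)\sin^2(2^{j-1}ta_k)\Big)\,d\omega .$$
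The index $n_k$ occurs only in the $k$-th factor, and that factor tends weak$^*$ to $1-\sum_ju_{jk}$ as $n_k\to\infty$. Since $F$ is finite, $0\le1-\phi_{\mathbf n}(t)\le\min(1,Ct^2)$ with $C$ independent of $\mathbf n$. Using (7) and applying dominated convergence $m$ times, we find that $\ell(F)$ exists and
$$\ell(F)^p=c_p\int_0^\infty\!\!\int_0^1\Big[1-\prod_k\Big(1-\sum_ju_{jk}\Big)\Big]\,d\omega\,\frac{dt}{t^{1+p}}.\tag{9}$$

It remains to compare the brackets in (8) and (9). For numbers $x_i\in[0,1]$ we have
$$1-\sum x_i\le\prod(1-x_i)\le e^{-\sum x_i}.$$
Put $u=\sum_{j,k}u_{jk}$. Since $u_{jk}\ge0$ and $\sum_ju_{jk}\le1$, it follows that
$$1-\prod_{k,j}(1-u_{jk})\le1-\prod_k\Big(1-\sum_ju_{jk}\Big)\le\min(1,u)\le2(1-e^{-u})\le2\Big[1-\prod_{k,j}(1-u_{jk})\Big].$$
Thus $\|T_FA\|_p^p\le\ell(F)^p\le2\|T_FA\|_p^p$, which implies (6).

**Step 3: summing the series.** If $F$ is disjoint from $[J]$, then $0\le g_n^F\le g_n-g_n^{[J]}$. So (6) and the triangle inequality give
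$$\|T_FA\|_p\le\ell(F)\le\varepsilon_J\|a\|_{\ell_1}.$$
By (5), the sequence $(T_{[J]}A)_J$ is Cauchy in $L_p(\mathcal R)$. Its limit $TA$ is self-adjoint.

We also have $\|X_{\mathbf n}(a)-X^{[J]}_{\mathbf n}(a)\|_p\le\varepsilon_J\|a\|_{\ell_1}$ for every $\mathbf n$. Hence, by (3),
$$\tfrac18\|a\|_E-\varepsilon_J\|a\|_{\ell_1}\le\ell([J])\le2D\|a\|_E+\varepsilon_J\|a\|_{\ell_1}.$$
Taking $F=[J]$ in (6) and letting $J\to\infty$, we obtain
$$\tfrac1{16}\|A\|_{\mathcal I}\le\|TA\|_p\le2D\|A\|_{\mathcal I}\qquad(A=A^*\in M_\infty).\tag{10}$$

By linearity, $T=\lim_JT_{[J]}$ exists on all of $M_\infty$ and is linear. Write $A\in M_\infty$ as $A_1+iA_2$ with $A_1,A_2$ Hermitian. Then $TA_1$ and $TA_2$ are the real and imaginary parts of $TA$. Taking adjoints is isometric in both spaces, so $\|A_l\|_{\mathcal I}\le\|A\|_{\mathcal I}$ and $\|TA_l\|_p\le\|TA\|_p$ for $l=1,2$. Now (10) and the triangle inequality give
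$$\tfrac1{32}\|A\|_{\mathcal I}\le\|TA\|_p\le4D\|A\|_{\mathcal I}\qquad(A\in M_\infty).$$
Since $M_\infty$ is dense in $\mathcal I$, the map $T$ extends to the required embedding. ∎

## References

These are cited for credit and context. The proof does not depend on them.

1. D. J. Aldous, *Limit theorems for subsequences of arbitrarily-dependent sequences of random variables*, Z. Wahrscheinlichkeitstheorie verw. Gebiete 40 (1977), 59–82.
2. O. Bratteli, *Inductive limits of finite dimensional C\*-algebras*, Trans. Amer. Math. Soc. 171 (1972), 195–234.
3. Y. Chen and M. Junge, *Noncommutative Poisson random measure and its applications*, arXiv:2303.14580.
4. D. Dacunha-Castelle, *Variables aléatoires échangeables et espaces d'Orlicz*, Séminaire Maurey–Schwartz 1974–1975, exposés 10 and 11.
5. C. Gao and J. Huang, *Non-equivalence of $L_p$-embeddings of symmetric operator ideals and their commutative cores*, arXiv:2611.40414.
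6. U. Haagerup, H. P. Rosenthal and F. A. Sukochev, *Banach embedding properties of non-commutative $L^p$-spaces*, Mem. Amer. Math. Soc. 163 (2003), no. 776.
7. J. Huang, M. Junge, F. Sukochev and D. Zanin, *Embeddings of symmetric operator spaces into $L_p$-spaces, $1\le p<2$, on finite von Neumann algebras*, Israel J. Math. (2025), 73–116.
8. J. Huang, M. Junge, F. Sukochev and D. Zanin, *Isometric embeddings of noncommutative $L_p$-spaces into noncommutative symmetric spaces*, arXiv:2609.27827.
9. J. Huang, F. Sukochev and D. Zanin, *Isomorphisms between symmetric spaces over infinite and finite von Neumann algebras*, arXiv:2608.18460.
10. M. Junge, *Embeddings of non-commutative $L_p$-spaces into non-commutative $L_1$-spaces, $1<p<2$*, Geom. Funct. Anal. 10 (2000), 389–406.
11. M. Junge, F. Sukochev and D. Zanin, *Embeddings of operator ideals into $\mathcal L_p$-spaces on finite von Neumann algebras*, Adv. Math. 312 (2017), 473–546; arXiv:1704.02423.
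12. M. I. Kadec and A. Pełczyński, *Bases, lacunary sequences and complemented subspaces in the spaces $L_p$*, Studia Math. 21 (1962), 161–176.
13. D. Voiculescu, *Représentations factorielles de type II$_1$ de $U(\infty)$*, J. Math. Pures Appl. 55 (1976), 1–20.
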